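\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\def\aK{\Bbbk} \def\mP{\mathbb P} \def\mZ{\mathbb Z} \def\tX{\tilde X}
\def\kA{\mathcal A} \def\kE{\mathcal E} \def\kF{\mathcal F} \def\kG{\mathcal G}
\def\kH{\mathcal H} \def\kL{\mathcal L} \def\kN{\mathcal N} \def\kO{\mathcal O}
\def\kV{\mathcal V}
\def\dB{\mathfrak B} \def\dE{\mathfrak E} \def\dF{\mathfrak F} \def\dX{\mathfrak X}
\def\Ga{\Gamma} \def\Om{\Omega} \def\Si{\Sigma} \def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext} \DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vb}{VB} \DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\sng}{sg} \DeclareMathOperator{\tsg}{\widetilde{sg}}
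\DeclareMathOperator{\len}{length} \DeclareMathOperator{\GL}{GL}

\title[Vector bundles over noncommutative curves]{Vector bundles over noncommutative curves:\\ a proof by flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Drozd and Voloshyn: vector bundles over a
noncommutative nodal curve of string or almost string type are classified by strings and
bands, and every other noncommutative curve, apart from normal curves and weighted
projective lines, is wild. The proof uses neither the classification of nodal algebras nor
that of representations of bunches of chains.
\end{abstract}

\maketitle

Vector bundles are classified on the projective line \cite{gr}, on elliptic curves
\cite{at}, and on chains and cycles of lines. Drozd and Greuel \cite{dg}, who treated the
last case, showed that all other projective curves are wild. Drozd and Voloshyn \cite{dv}
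extended this alternative to noncommutative curves. They set aside normal curves and the
weighted projective lines of \cite{gl}, for which the answer was known. Among the remaining
curves, the nodal ones of \emph{string} and \emph{almost string type} admit a
classification of vector bundles by strings and bands, and all others are wild. We reprove
this result as Theorems \ref{string}, \ref{almost} and \ref{wild}.

The tame half of \cite{dv} rests on two classifications, that of nodal algebras \cite{vol}
and that of representations of bunches of chains \cite{bon}. For the wild half, two
configurations are treated by matrix reductions and Tits forms. The reduction to these
configurations is omitted, and so are the non-rational and non-nodal cases. The closest
later work is that of Burban and Drozd \cite{bd}, who relate the tame curves to finite
dimensional algebras by tilting and refer to \cite{dv} for the list of these curves.

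Here both halves come from flags. In the tame case, two flags in one space refine each
other, and repeating this step produces the strings and bands (Sections \ref{s3} and
\ref{s4}). In the wild case, a nonsplit local extension allows one to mark a flag of any
length in a fibre of a bundle, and a lattice with two independent extensions allows one to
mark two flags in the same fibre. An order with no such lattice is nodal
(Section \ref{s2}). Hence one construction reduces all wild cases to star-shaped quivers
(Section \ref{s5}). We quote only classical facts about orders, quivers and curves, and
state them where they are used.

Several ideas are borrowed. Proposition \ref{patch} is Milnor patching \cite{mil} along the
hereditary cover, which is also the starting point of \cite{bd}. The language of nets, here
extended by idempotents, is that of Haiden, Katzarkov and Kontsevich
\cite[\S\,4.2]{hkk}. Reducing a problem to another of the same kind is the method of
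Nazarova and Roiter \cite{nr}, developed in \cite{bon,de}, and Lemma \ref{derive} is a
coordinate-free version of it. Functorial filtrations defined by an idempotent, and the
four algebras in Definition \ref{words}, come from Crawley-Boevey \cite{cb}. Line bundles
of different degrees, and nonisomorphic ones of equal degree, are used to build wild
families in \cite{dg}, and the first device also occurs in \cite[\S\,5]{dv}. We have not
met Theorem \ref{crit}, Lemma \ref{tf} or Proposition \ref{mark} in the literature.

\section{Noncommutative curves, lattices and flags}\label{s1}

The field $\aK$ is algebraically closed, of any characteristic. A \emph{noncommutative
curve} $(X,\kA)$ consists of a connected reduced projective curve $X$ and a coherent sheaf
of $\kO_X$-algebras $\kA$ with centre $\kO_X$ and without nilpotent ideals. (Connectedness
and the condition on the centre are normalizations, made also in \cite{dv}.) Locally
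projective coherent $\kA$-modules are called \emph{vector bundles} and form the category
$\vb(\kA)$. Let $\pi:\tX\to X$ be the normalization. \emph{All stalks at closed points are
completed.} For $y\in\tX$ we write $\kO_y=\aK[[t]]$ and $K_y=\aK((t))$.

By Tsen's theorem, the generic stalks of $\kA$ are matrix algebras over the function fields
of the components of $\tX$. So $A=\kA_x$ is an order with local centre in
\[
 Q=\prod_{\pi(y)=x}\End_{K_y}S_y,
\]
where the $S_y$ are the simple $Q$-modules. It is maximal for $x$ outside a finite set
$\sng\kA$, and we put $\tsg\kA=\pi^{-1}(\sng\kA)$.

A \emph{lattice} is a finitely generated torsion free $A$-module $L$. Its \emph{rank} is
the length of the $Q$-module $QL$. A lattice of rank one is called \emph{irreducible}. It
lies in some $S_y$, and its endomorphisms form a local subring of $\kO_y$, whose residue
map is evaluation at $y$. Every lattice has a filtration with irreducible factors, and
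$\Ext^1_A$ of two lattices is finite dimensional. Finitely many stalks of a torsion free
coherent $\kA$-module can be replaced by arbitrary lattices spanning the same $Q$-modules.

We recall the structure of hereditary orders \cite[\S\,39]{re}. They are the products
$H=\prod H_y$, where $H_y$ is the stabilizer of a \emph{periodic chain}
$(C_i)_{i\in\mZ}$ of full $\kO_y$-lattices in $S_y$. This means that
$C_i\supsetneq C_{i+1}$ and $C_{i+p}=tC_i$ for some \emph{period} $p$. The radical of $H_y$
consists of the elements mapping every $C_i$ into $C_{i+1}$, and
$(\rad H_y)C_i=C_{i+1}$. Every $H_y$-lattice is a direct sum of copies of the projective
modules $C_0,\dots,C_{p-1}$, and the simple modules are $T_{(y,i)}=C_{i-1}/C_i$,
$1\le i\le p$.

A \emph{flag of length $p$} in $V$ is a chain
$0=\Phi^0\subseteq\dots\subseteq\Phi^p=V$. Let $\kV$ be a free $\kO_y$-module of finite
rank with such a flag in $\kV/t\kV$, and let $\kV^i\subseteq\kV$ be the preimage of
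$\Phi^i$. Then
\begin{equation}\label{par}
 (\kV,\Phi)\longmapsto\sum_{i=1}^pC_{i-1}\otimes_{\kO_y}\kV^i
\end{equation}
is an equivalence onto the category of $H_y$-lattices. Indeed, on both sides every object
is a sum of objects of rank one, and for $0\le i,j<p$ the module $\Hom(C_i,C_j)$ is $\kO_y$
if $j\le i$ and $t\kO_y$ otherwise. The top of the lattice \eqref{par} is
$\bigoplus_iT_{(y,i)}\otimes\Phi^i/\Phi^{i-1}$.

The \emph{weight} $p(y)$ of a point $y\in\tX$ is the period of $\kA_{\pi(y)}$ if this order
is hereditary, and $\infty$ otherwise. Thus $\tsg\kA$ is the set of points of weight $>1$.
If $\kA_x$ is hereditary, only one point lies over $x$, because the centre is local. Since
$X$ is connected, it follows that if $\tX$ has several components, then each contains a
point of infinite weight.

\begin{lemma}\label{nonher}
If $p(y)=\infty$, there are irreducible lattices $L\subset S_y$ and $L'$ with
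$\Ext^1_A(L,L')\ne0$.
\end{lemma}
\begin{proof}
Otherwise all lattices in $S_y$, hence all lattices in its powers, are projective. Let
$e\in Q$ be the central idempotent belonging to $y$. Then $A\to Ae$ has a section $\sigma$,
and $\sigma(e)=e\sigma(e)=e$. So $e\in A$, whence $e=1$ and $A$ is hereditary.
\end{proof}

\section{Nodal curves}\label{s2}

We keep the notation $A=\kA_x$ and put $J=\rad A$.

\begin{defin}
The order $A$ is \emph{nodal} if it lies in a hereditary order $H\subset Q$ such that
$\rad H=J$ and $\len_A(H\otimes_AU)\le2$ for all simple $A$-modules $U$. (Then $H$ is the
endomorphism ring of $J$.) A curve is \emph{nodal} if all $\kA_x$ are. An irreducible
lattice $L$ is \emph{crowded} if
\[
 \sum\nolimits_{L'}\dim\Ext^1_A(L,L')\ge2,
\]
where $L'$ runs over the isomorphism classes of irreducible lattices.
\end{defin}

\begin{theorem}\label{crit}
If $A$ has no crowded lattice, it is nodal.
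\end{theorem}
\begin{proof}
A non-unit of a local algebra annihilates every one-dimensional module. So the hypothesis
implies:
\begin{itemize}
\item[$(*)$] If $L,L',L''$ are irreducible, the push-out of any class in $\Ext^1_A(L,L')$
along a non-isomorphism $L'\to L''$ is zero.
\end{itemize}

\emph{Step 1. Let $P\to L$ be the projective cover of an irreducible lattice, with kernel
$\Om\ne0$. Then $\Om$ is irreducible and is a direct summand of $JP$.}

As $\Om\subseteq JP$, a surjection $f$ of $\Om$ onto an irreducible lattice $L'$ does not
extend to $P$, so it gives a nonzero class in $\Ext^1_A(L,L')$. Hence all irreducible
quotients of $\Om$ are isomorphic to $L'$, and every map $\Om\to L'$ is a scalar multiple
of $f$ plus a non-surjective map. The image of the latter is zero or isomorphic to $L'$, so
this map factors through a non-unit of $\End L'$. By Nakayama's lemma, $f$ generates
$\Hom(\Om,L')$ over $\End L'$. Since $\Om$ embeds in a sum of its irreducible quotients,
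$f$ is injective. Thus $\Om$ is irreducible.

Now take a lattice $L''\supset\Om$ with $L''/\Om$ simple. By $(*)$, the inclusion extends
to a map $P\to L''$. It sends $JP$ into $JL''\subseteq\Om$, and so retracts $JP$ onto $\Om$.

\emph{Step 2. If $N\subseteq M$ are irreducible and $N\not\subseteq JM$, then $JN=JM$.}

Since $N$ is a sum of submodules with simple top, we may suppose that $N$ has simple top.
We may also suppose that $N\ne M$. Choose a maximal submodule $N'\subset M$ with $N+N'=M$.
Whenever $N\subseteq N_1\subsetneq M$, the sequence
\[
 0\to N_1\cap N'\to N_1\oplus N'\to M\to0
\]
does not split, because $1_M$ is not a sum of two non-units. The sequence for $N_1=N+JM$ is
a push-out of the one for $N_1=N$. So $(*)$ gives $N\cap N'=(N+JM)\cap N'\supseteq JM$.
Thus $JM$ is a proper submodule of $N$, and therefore lies in $JN$.

\emph{Step 3. Construction of $H$.}

Let $L,M\subset S_y$ be irreducible lattices. One of them is not contained in $J(L+M)$, so
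by Step~2 this lattice equals $JL$ or $JM$. Hence the lattices of the form $JL$ in $S_y$
are totally ordered. Step~2 applied to $L\subseteq L+M$ also shows that
\begin{equation}\label{below}
 JL\subsetneq JM\ \Longrightarrow\ L\subseteq JM.
\end{equation}
Our chain is stable under $K_y^\times$. If $C$ belongs to it and $0\ne f\in t\kO_y$, then
$f^{-1}\notin\End C$, so $fC\subseteq C$. Thus it is a periodic chain $(C_i)$ of
$\kO_y$-lattices. Let $H\supseteq A$ be the hereditary order defined by these chains for
all $y$ over $x$.

As $JC_i$ is a member of the chain smaller than $C_i$, we have $J\subseteq\rad H$. If
$JL=C_{i+1}$, then $L\subseteq C_i$ by \eqref{below}. So $(\rad H)L\subseteq JL$ for every
irreducible $L$. An indecomposable projective $P$ is the projective cover of any of its
irreducible quotients. By Step~1, it has rank $r\le2$, and $JP$ is a direct sum of
irreducible lattices. If $L_j$ are the projections of $P$ to the corresponding summands of
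$QP$, then
\[
 (\rad H)P\subseteq\bigoplus(\rad H)L_j\subseteq\bigoplus JL_j=JP.
\]
Hence $\rad H=J$.

Finally, let $U=P/JP$. Then $H\otimes_AU=HP/JHP$ is a sum of $r$ simple $H$-modules $C/JC$,
each containing $U$ by adjunction. The $A$-projective cover of $C$ therefore has rank at
least $r+\len_A(C/JC)-1$, and at most $2$ by Step~1. So
$\len_A(H\otimes_AU)\le r(3-r)=2$.
\end{proof}

\begin{defin}
A \emph{tied set} is a set with an involution $a\mapsto a^*$, each fixed point of which is
declared either \emph{free} or \emph{special}. A \emph{tie} on a family of vector spaces
$V_a$ indexed by this set consists of mutually inverse isomorphisms
$V_a\rightleftarrows V_{a^*}$ for $a\ne a^*$, and of an idempotent operator on $V_a$ for
each special $a$.
\end{defin}

Let $(X,\kA)$ be nodal, and let $\kH\supseteq\kA$ be the sheaf of orders obtained by
replacing each $A$ with its $H$. For $y\in\tsg\kA$, let $n_y$ be the period of $H_y$, and
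put $\dE_y=\{(y,1)<\dots<(y,n_y)\}$. We make $\dE=\bigcup\dE_y$ into a tied set as follows.
Each $T_a$ is a semisimple $A$-module. If $U$ occurs in it $m_a$ times, then
$H\otimes_AU=\bigoplus T_a^{m_a}$ by adjunction, so $\sum m_a\len_AT_a\le2$. This leaves
three possibilities, where $U,U'$ are simple $A$-modules occurring in no other $T_c$:
\begin{enumerate}
\item $T_a=U$. Then $a$ is declared free.
\item $T_a\simeq T_b\simeq U$ with $a\ne b$. Then $a^*=b$.
\item $T_a=U\oplus U'$ with $U\not\simeq U'$. Then $a$ is declared special.
\end{enumerate}

\begin{prop}\label{patch}
The category $\vb(\kA)$ is equivalent to the category of vector bundles $\kV$ on $\tX$
equipped with a flag $\Phi_y$ of length $n_y$ in each fibre $\kV(y)$, $y\in\tsg\kA$, and
with a tie on the spaces $V_{(y,i)}=\Phi_y^i/\Phi_y^{i-1}$.
\end{prop}
\begin{proof}
An $A$-lattice $P$ is projective if and only if $H\otimes_A(P/JP)\to HP/JP$ is bijective.
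Necessity is clear. Conversely, if this map is bijective and $P'\to P$ is a projective
cover, then $HP'\to HP$ is a map of projective $H$-modules which is bijective on tops. So
it is an isomorphism, and $P'\simeq P$. Taking preimages, we see that a vector bundle over
$\kA$ is the same as a vector bundle $\kG$ over $\kH$ together with $A$-submodules
$\bar P_x\subseteq\kG_x/J\kG_x$, $x\in\sng\kA$, such that
$H\otimes_A\bar P_x\to\kG_x/J\kG_x$ is bijective.

On each component of $\tX$ choose a torsion free $\kH$-module of rank one whose lattice at
every $y\in\tsg\kA$ is $C_0$. Tensoring with it, and using \eqref{par} at these points,
identifies bundles $\kV$ with flags and bundles $\kG$. Moreover,
$\kG_x/J\kG_x=\bigoplus T_a\otimes V_a$. In the three cases above, the corresponding part
of $\bar P_x$ must be, respectively: all of $T_a\otimes V_a$; the module $U\otimes W$,
where $W$ is the graph of an isomorphism $V_a\to V_b$; the module
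$(U\otimes W)\oplus(U'\otimes W')$, where $V_a=W\oplus W'$. These data form a tie.
\end{proof}

\section{String case}\label{s3}

A curve is \emph{rational} if every component of $\tX$ is a projective line.

\begin{defin}
A rational nodal curve is of \emph{string type} if no component of $\tX$ has more than two
points of weight $>1$.
\end{defin}

If $\sng\kA$ is empty, we add an arbitrary point to it. Then every component meets
$\tsg\kA$.

\begin{defin}
A \emph{net} is a map of sets $\rho:\dX_1\to\dX_0$ with totally ordered fibres, where
$\dX_0$ and $\dX_1$ are tied sets. No compatibility of $\rho$ with the involutions is
required. A \emph{representation} of the net consists of
\begin{itemize}
\item spaces $V_i$, $i\in\dX_0$, of finite total dimension, with a tie (the \emph{outer}
tie);
\item an increasing filtration $(V_{\le a})_{\rho(a)=i}$ of each $V_i$, which can be split
by a grading;
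\item a tie on the factors $V_a=V_{\le a}/V_{<a}$, $a\in\dX_1$ (the \emph{inner} tie).
\end{itemize}
Morphisms are families of linear maps respecting these data. A vector has \emph{level} $a$
if it lies in $V_{\le a}\setminus V_{<a}$.
\end{defin}

For a curve of string type and $y\in\tsg\kA$, let $\dF_y=\{(d,y)\mid d\in\mZ\}$, ordered by
decreasing $d$. If a second point $y'\in\tsg\kA$ lies on the component of $y$, put
$(d,y)^*=(d,y')$. Otherwise $(d,y)$ is free. The net $\dB(\kA)$ has
$\dX_1=\bigcup_y(\dE_y\cup\dF_y)$. The elements of $\dX_0$ are the chains $\dE_y$ and
$\dF_y$ themselves, with $\dE_y^*=\dF_y$, and $\rho$ sends an element to its chain. Up to
conventions on the direction of the orders, this is the bunch of chains of
\cite[\S\,3]{dv}. Writing the outer tie in adapted bases identifies $\rep\dB(\kA)$ with the
category of representations of this bunch by invertible matrices.

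An additive functor is an \emph{epivalence} if it is full, dense and reflects isomorphisms.
It then induces a bijection on isomorphism classes of indecomposables. The next remark is
immediate from the definition.
\begin{itemize}
\item[(E)] Suppose that some vector spaces are attached functorially to the objects of the
target, hence also to those of the source. An epivalence remains one when, on both sides,
these spaces are equipped with additional flags or ties.
\end{itemize}

\begin{prop}\label{tonet}
For a curve of string type there is an epivalence $\vb(\kA)\to\rep\dB(\kA)$.
\end{prop}
\begin{proof}
On a component $Y$ we have $\kV=\bigoplus\kO_Y(d)\otimes W_d$ by \cite{gr}. The subbundles
$\bigoplus_{d\ge d_0}$ are functorial. They filter each fibre $\kV(y)$, $y\in Y\cap\tsg\kA$,
by $\dF_y$, with factors $W_d$. If there are two such fibres, their factors are thereby
tied. This functor is dense and reflects isomorphisms. It is full because, for $d<d'$, a
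morphism $\kO_Y(d)\to\kO_Y(d')$ can take arbitrary values at two points. Now add the flags
and the tie of Proposition \ref{patch} by (E). The outer tie is the identity of $\kV(y)$.
\end{proof}

This functor kills exactly the morphisms vanishing in the fibres $\kV(y)$, $y\in\tsg\kA$.
Factoring them out gives the equivalence of \cite[Proposition 3.2]{dv}.

We now classify representations of nets. Given a net, let $\dX_2$ be the set of pairs
$(a,b)\in\dX_1^2$ such that $\rho(b)=\rho(a)^*$, and such that $a=b$ if $\rho(a)$ is free.
Put $(a,b)^*=(b,a)$, and call $(a,a)$ special if $\rho(a)$ is special. The map
$\rho(a,b)=a$, with fibres ordered by $b$, is the \emph{derived net} $\dX_2\to\dX_1$.

\begin{lemma}\label{derive}
There is an epivalence from representations of a net to representations of the derived
net. It replaces the spaces $V_i$ by their factors $V_a$, and the inner tie becomes the
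outer one.
\end{lemma}
\begin{proof}
By (E), we may forget the inner tie and consider one orbit $\{i,i^*\}$. We must filter each
$V_a$ functorially by the pairs $(a,b)$ and tie the factors $V_{(a,b)}$. Any such functor
reflects isomorphisms, since a filtered map which is bijective on factors is invertible. If
$i$ is free, we are just passing from filtered to graded spaces. So suppose that $i$ is not
free.

Splitting the filtrations, we write every object of the target as a sum of \emph{blocks}. A
block has either two tied basis vectors, of levels $(a,b)$ and $(b,a)$ with $a\ne b$, or
one basis vector of level $(a,a)$, on which the idempotent is $0$ or $1$. Morphisms between
blocks are spanned by identities and \emph{elementary} maps. An elementary map sends a
basis vector $u$ of level $(a,b)$ to a basis vector $u'$ of level $(a,c)$, $c<b$, and kills
the other basis vector, if there is one. It is therefore enough to find a preimage of each
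block, to show that every object is a sum of these preimages, and to lift the elementary
maps.

\emph{Let $i\ne i^*$.} We have one space with two filtrations. Filter $V_a$ by the images
of $V_{\le a}\cap V_{\le b}$. The factors $V_{(a,b)}$ and $V_{(b,a)}$ are tied, as both are
equal to
\[
 (V_{\le a}\cap V_{\le b})/(V_{<a}\cap V_{\le b}+V_{\le a}\cap V_{<b}).
\]
Two filtrations have a common adapted basis, and a line with levels $a,b$ gives the block
with levels $(a,b),(b,a)$. For $c<b$, the identity map from this line to the line with
levels $a,c$ lifts the elementary map.

\emph{Let $i$ be special.} We have a filtered space with an idempotent $e$. The filtration,
$\ker e$ and $\operatorname{im}e$ form a representation of a quiver of type $\mathrm D$. By
Gabriel's theorem \cite{ga}, its indecomposable summands have dimension at most $2$ at the
branch vertex. So each summand is either a line on which $e$ is $0$ or $1$, or a plane with
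a basis $v,ev$ of levels $a<b$. Define the $(a,b)$-th step of $V_a$ as the image of
\[
 V_{\le a}\cap(V_{\le b}+eV_{\le b})\quad\text{if }b<a,\qquad
 V_{\le a}\cap e^{-1}V_{\le b}\quad\text{if }b\ge a.
\]
For $a\le b$, let the tie $V_{(a,b)}\to V_{(b,a)}$ be induced by $e$. These formulas are
functorial and commute with direct sums, so one checks on lines and planes that they define
a filtration and a tie. A line of level $a$ gets level $(a,a)$ and keeps its idempotent. In
a plane, $v$ and $ev$ get levels $(a,b)$ and $(b,a)$ and are tied. Thus we obtain all
blocks.

An elementary map $u\mapsto u'$ lifts as follows.
\begin{itemize}
\item If $b>a$, the source has the basis $u,eu$. Send it to $u',eu'$, and note that
$eu'$ is zero or has level at most $\max(a,c)<b$.
\item If $b<a$, then $u=ev$ and $u'=ev'$, where $v,v'$ have levels $b,c$. Send $v,ev$ to
$v',ev'$.
\item If $b=a$, then $u'=ev'$, where $v'$ has level $c$. Send $u$ to $ev'$ if $eu=u$, and
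to $ev'-v'$ if $eu=0$.\qedhere
\end{itemize}
\end{proof}

From now on the involution of $\dX_0$ has no fixed points, as is the case for $\dB(\kA)$.
We call the elements of $\dX_1$ \emph{letters}, write $a\sim a^*$, and write an element
$(a,b)\in\dX_2$ as a \emph{link} $a-b$. Note that $a\ne b$ in a link.

\begin{defin}\label{words}
A \emph{word} is a finite or two-sided infinite sequence of links
\[
 \dots\sim a_1-b_1\sim a_2-b_2\sim\dots,\qquad a_{j+1}=b_j^*,
\]
obeying the \emph{mirror rule}: if $b_j$ is free, the sequence is symmetric about the place
$b_j\sim a_{j+1}$, as far as it extends on both sides. The reverse of $w$ is denoted by
$w^*$. Periodic infinite words are considered up to shift and reversal. A \emph{mirror} of
such a word $w$ is a centre of symmetry; it is necessarily a place $a\sim a$.
\begin{itemize}
\item If $w$ has no mirror, its \emph{segment} is a minimal period, and
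$R_w=\aK[t,t^{-1}]$.
\item Otherwise its \emph{segment} is the part between two consecutive mirrors, and $R_w$
is freely generated by one idempotent for each special end of the segment. Thus $R_w$ is
$\aK$, $\aK\times\aK$ or $\aK\langle e,f\rangle/(e^2-e,f^2-f)$.
\end{itemize}
\end{defin}

\begin{prop}\label{nets}
Isomorphism classes of indecomposable representations $V$ of the net correspond bijectively
to pairs $(w,N)$, where $w$ is a periodic word and $N$ is an indecomposable finite
dimensional $R_w$-module, taken up to isomorphism. Moreover, $\dim V_a$ is $\dim N$ times
the number of occurrences of $a$ in the segment of $w$.
\end{prop}
\begin{proof}
Deriving repeatedly, we get nets $\dX_{m+1}\to\dX_m$. By induction, $\dX_{m+1}$ is the set
of words with $m$ links, the involution is reversal, and a palindrome is special if its
central letter is. For $m\ge2$, the map $\rho$ deletes the last link and reverses the
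rest. Indeed, a word $u$ corresponds to the pair $(\rho(u),\rho(u^*))$; for instance,
$b-a\sim a^*-c$ corresponds to $((a,b),(a^*,c))$. The two conditions defining the derived
net say that the members of the pair overlap correctly, and that the mirror rule holds at
the centre of $u$.

By Lemma \ref{derive}, a representation $V$ gives a space $V_u$ for every finite word $u$,
and $V_u$ is filtered with factors $V_v$, $\rho(v)=u$. Let $\Si_m(V)$ be the set of words
$u$ with $m$ links and $V_u\ne0$. It is closed under reversal and has at most
$\sum_i\dim V_i$ elements. The map $\rho:\Si_{m+1}(V)\to\Si_m(V)$ is surjective, hence
bijective for large $m$.

For such $m$ every nonzero filtered space has a single factor. So the derived
representation is just a family of spaces with two ties, indexed by
$\Si_{m+1}(V)\simeq\Si_m(V)$. Also, a word of $\Si_m(V)$ has exactly one prolongation in
$\Si_{m+1}(V)$ on each side, so it continues uniquely to a periodic sequence. The product
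of the two involutions is the shift along this sequence. If $V$ is indecomposable, the two
involutions have a single orbit. Then $\Si_{m+1}(V)$ is the set $\Si_{m+1}(w)$ of subwords
with $m+1$ links of $w$ and $w^*$, for a periodic sequence $w$ which is unique up to shift
and reversal. By uniqueness, $w$ does not change when $m$ grows. So $\Si_m(V)=\Si_m(w)$ for
all $m$, and $w$ obeys the mirror rule.

Conversely, fix a periodic word $w$. Take $m$ so large that each word of $\Si_m(w)$ extends
in only one way to a shift of $w$ or $w^*$. Then $\rho:\Si_{m+1}(w)\to\Si_m(w)$ is
bijective, and $\Si_{m+1}(w)$ determines $w$. By Lemma \ref{derive}, the indecomposables
with word $w$ correspond to the indecomposable families with two ties indexed by
$\Si_{m+1}(w)$.

To describe this index set, take a position in $w$, occupied by a letter $a$. Let $u_1$ be
its link, read starting from $a$. Obtain $u_{j+1}$ by reversing $u_j$ and reading on for
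one more link, so that $\rho(u_{j+1})=u_j$. The map from positions to the words $u_{m+1}$
identifies $\Si_{m+1}(w)$ with the set of positions modulo the symmetries of $w$, that is,
with the positions of the segment. The two involutions become the passages to the neighbour
across $-$ and across $\sim$. So the ties identify all the spaces along the segment with
one space $N$. What remains is an automorphism of $N$ if there is no mirror, and an
idempotent at each special end otherwise. This is an $R_w$-module. Each position occupied
by $a$ contributes one factor $N$ to $V_a$.
\end{proof}

Propositions \ref{tonet} and \ref{nets} give the classification.

\begin{theorem}\label{string}
Indecomposable vector bundles over a curve of string type are classified by the pairs
$(w,N)$ for the net $\dB(\kA)$. The rank of the bundle on the component through
$y\in\tsg\kA$ is $\dim N$ times the number of letters from $\dF_y$ in the segment of $w$.
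\end{theorem}

These pairs are the strings and bands of \cite[Definition 3.4]{dv}, with cyclic words taken
aperiodic.
\begin{itemize}
\item A segment with two free ends is a \emph{usual string}.
\item A segment with one special end carries two modules, the two \emph{special strings}.
\item For two special ends, $N$ is a space with two idempotents. By the classification of
quadruples of subspaces \cite{gp}, the indecomposables are four modules of each dimension
$m\ge1$, and one more of dimension $2m$ for each $\lambda\in\aK\setminus\{0,1\}$. They are
the \emph{bispecial strings} and the \emph{bands} of a cyclic-symmetric word.
\item A word without mirrors carries the Jordan blocks of size $m\ge1$ with eigenvalue
$\lambda\ne0$. They are the remaining \emph{bands}.
\end{itemize}
In particular, indecomposables come in families with at most one parameter, so $\vb(\kA)$
is tame. If every component contains two points of $\tsg\kA$ and the segment has $l$
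letters, the ranks add up to $(l/4)\dim N$. The value $l/4$ in \cite[Theorem 3.5]{dv}
should be read with this hypothesis and this factor.

\section{Almost string case}\label{s4}

\begin{defin}
A rational nodal curve is of \emph{almost string type} if each component of $\tX$ has
either at most two points of weight $>1$, or three such points $y_0,y_1,y_2$ with
$p(y_1)=p(y_2)=2$. In the latter case we fix such a numbering and call $y_1,y_2$
\emph{extra} points.
\end{defin}

(Rationality is tacit in \cite[\S\,4]{dv}.) Define the net $\dB'(\kA)$ like $\dB(\kA)$,
with two changes: omit the chains of the extra points, and declare all letters of
$\dF_{y_0}$ special. This is the bunch of \cite[\S\,4]{dv}, with the chain of letters
$(d,y_0,\alpha)$, $\alpha\in\{0,1\}$, renumbered by the integers $2d+\alpha$.

\begin{theorem}\label{almost}
For a curve of almost string type there is an epivalence $\vb(\kA)\to\rep\dB'(\kA)$. Hence
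indecomposable vector bundles are classified by the strings and bands of $\dB'(\kA)$, and
$\vb(\kA)$ is tame.
\end{theorem}
\begin{proof}
At an extra point $A=H$, so Proposition \ref{patch} prescribes one subspace of the fibre
and no tie. Consider bundles $\kV=\bigoplus\kO(d)\otimes W_d$ on $\mP^1$ with subspaces of
$\kV(y_1)$ and $\kV(y_2)$. An automorphism of $\kV$ can take arbitrary block unitriangular
values at two points, so we may suppose that both subspaces are graded. Choosing in each
$W_d$ a basis adapted to its two subspaces, we split our object into line bundles $\kO(d)$
with subspaces of dimensions $\eps_1,\eps_2\in\{0,1\}$.

Call $h=2d+\eps_1+\eps_2$ the \emph{height} of such a line object. There are two line
objects of each height. The morphisms from $(d,\eps_1,\eps_2)$ to $(d',\eps_1',\eps_2')$
are the maps $\kO(d)\to\kO(d')$ vanishing at those $y_i$ for which $\eps_i>\eps_i'$. They
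are the sections of a line bundle of degree
\[
 d'-d-\#\{i\mid\eps_i>\eps'_i\}=\tfrac12\bigl(h'-h-\#\{i\mid\eps_i\ne\eps'_i\}\bigr).
\]
For distinct objects this integer is negative if $h'\le h$. It is nonnegative if $h'>h$,
and then the value at $y_0$ can be prescribed arbitrarily.

So the height defines a functorial filtration of $\kV(y_0)$ by $\dF_{y_0}$. The two line
objects of a given height define an idempotent on the corresponding factor, and the passage
to these data is an epivalence. We finish as in Proposition \ref{tonet} and apply
Proposition \ref{nets}.
\end{proof}

Factoring out the morphisms that vanish at all non-extra points of $\tsg\kA$, we obtain an
equivalence. This is \cite[Theorem 4.2]{dv}, where the ideal has to be understood in this
way.

\section{Wild cases}\label{s5}

A linear functor is \emph{strict} if it preserves indecomposability and sends nonisomorphic
objects to nonisomorphic ones. Following \cite{dg}, we call $\vb(\kA)$ \emph{wild} if for
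every finitely generated algebra $\Lambda$ there is a locally projective sheaf $\kE$ of
$\kA\otimes\Lambda^{\mathrm{op}}$-modules of finite type such that
$\kE\otimes_\Lambda-$ is strict on finite dimensional modules. A curve is \emph{normal} if
all $\kA_x$ are maximal orders. A rational curve with all $\kA_x$ hereditary is a weighted
projective line. The next theorem covers every curve outside these two classes and
Section \ref{s4}.

\begin{theorem}\label{wild}
Each of the following conditions implies that $\vb(\kA)$ is wild.
\begin{enumerate}
\item The curve is not rational and not normal.
\item The curve is not nodal.
\item The curve is nodal, some $\kA_x$ is not hereditary, and the curve is not of string or
almost string type.
\end{enumerate}
\end{theorem}

We fix the local algebra $\Ga=\aK[z_1,z_2]/(z_1^2,z_1z_2^2,z_2^3)$. It is wild \cite{d1}:
for every $\Lambda$ there is a $\Ga$-$\Lambda$-bimodule, free of finite rank over
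$\Lambda$, whose tensor functor is strict. So it suffices to treat $\Lambda=\Ga$
(cf.\ \cite[Remark 5.2]{d2}). Below, $M$ and $M'$ are finite dimensional $\Ga$-modules.
Strictness will always be checked by the following evident rule.
\begin{itemize}
\item[(S)] Suppose that the morphisms $F(M)\to F(M')$ induce, linearly and functorially,
morphisms $G(M)\to G(M')$, and that no nonzero idempotent induces zero. If $G$ is strict,
so is $F$.
\end{itemize}
By a flag $\Phi$ in $\Ga^n$ we mean a flag of submodules with free factors. It gives a flag
$\Phi(M)$ in $M^n$.

\begin{lemma}\label{star}
If $p_1,\dots,p_r$ are positive integers with $\sum(1-1/p_s)>2$, there are flags $\Phi_s$
of lengths $p_s$ in some $\Ga^n$ such that $M\mapsto(M^n;\Phi_1(M),\dots,\Phi_r(M))$ is
strict.
\end{lemma}
\begin{proof}
Consider the star with arms of $p_s-1$ vertices, oriented towards the centre. It is neither
Dynkin nor Euclidean. Such a quiver is strictly wild: there is a fully faithful exact
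linear functor from $\Ga$-modules to its representations \cite[Chapters XVIII, XIX]{ss}.
By exactness this functor is $B\otimes_\Ga-$, where $B$ is a representation in free
$\Ga$-modules. The representation $B\otimes_\Ga\aK$ is indecomposable and has a nonsplit
self-extension, so it is not supported on an arm. Hence its arrows are injective, because a
kernel would give a summand supported on an arm. As $\Ga$ is local, the arrows of $B$ are
split injections.
\end{proof}

A \emph{family} is a coherent $\kA\otimes\Ga$-module $\kF$ such that
$F=\kF\otimes_\Ga\aK$ is torsion free and $\kF_x\simeq F_x\otimes\Ga$ for all $x$. It is
\emph{strict} if the functor $\kF(M)=\kF\otimes_\Ga M$ is. Fix an ample line bundle
$\kO_X(1)$, trivialized at the points of $\sng\kA$. We use two standard facts about
families $\kF,\kN$.
\begin{itemize}
\item[(F1)] If $d\gg0$, then $\Hom(\kN(d)(M),\kF(M'))=0$ for all $M,M'$. Indeed,
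composition series reduce this to $M=M'=\aK$, and a sufficiently negative twist of a
torsion free sheaf has no sections.
\item[(F2)] Any extensions of $\kF_x$ by $\kN_x$, $x\in\sng\kA$, come from an extension of
$\kF$ by $\kN$. Indeed, the sheaf $\mathcal Ext^1_{\kA\otimes\Ga}(\kF,\kN)$ is supported on
$\sng\kA$, and the obstruction lies in an $H^2$ on a curve.
\end{itemize}

\begin{lemma}\label{tf}
If a strict family $\kF$ exists, then $\vb(\kA)$ is wild.
\end{lemma}
\begin{proof}
Consider torsion free coherent $\kA$-modules $N$ for which there are classes
$\eps_x\in\Ext^1(F_x,N_x)$, $x\in\sng\kA$, with projective middle terms. The kernel of a
surjection $\kA(-d)^n\to F$ is an example. Choose $N$ with the least total rank. After
twisting $N$, we have $\Hom(N,\kF(M))=0$ for all $M$, by (F1). By (F2), there is an
extension
\[
 0\to N\otimes\Ga\to\kE\to\kF\to0
\]
with local classes $\eps_x\otimes1$. Then $\kE$ is locally projective, and every morphism
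$\kE(M)\to\kE(M')$ induces a morphism $\kF(M)\to\kF(M')$.

Suppose that a nonzero idempotent induces zero. Then $\kE(M)$ has an indecomposable summand
$Z$ contained in $N\otimes M=N^m$. The projection $(u_1,\dots,u_m):N^m\to Z$ extends to
$\kE(M)$, so $u_j\eps_x=0$ for all $j$ and $x$. It is a split epimorphism and $\End Z$ is
local, so some $u_j$ is a split epimorphism. Then all $\eps_x$ come from the summand
$\ker u_j$ of $N$, and their new middle terms are summands of the old ones. This
contradicts the choice of $N$. By (S), $\kE$ is strict.
\end{proof}

We come to the main construction. Let $Y$ be a component of $\tX$, and let
$\kV=\bigoplus_{j=1}^n\kO_Y(D_j)$, where the divisors $D_j$ avoid $\tsg\kA$. Thus the
fibres of $\kV\otimes M$ at the points of $\tsg\kA$ are identified with $M^n$.

\begin{prop}\label{mark}
Let $y_1,\dots,y_r\in Y\cap\tsg\kA$. Suppose either that these points are distinct, or that
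$r=2$, $y_1=y_2$ and $S_{y_1}$ contains a crowded lattice. Let $\Phi_s$ be a flag in
$\Ga^n$ of length at most $p(y_s)$, and let $G(M)$ be the bundle $\kV\otimes M$ with the
flags $\Phi_s(M)$ in its fibres at the points $y_s$. If $G$ is strict, then $\vb(\kA)$ is
wild.
\end{prop}
\begin{proof}
\emph{Local data.} Number the points so that $p(y_s)=\infty$ exactly for $s\le q$. For
$s>q$, let $L_s=C_0\subset S_{y_s}$. For $s\le q$, we choose irreducible lattices
$L_s\subset S_{y_s}$ and $L'_s$, and a nonzero class $\xi_s\in\Ext^1(L_s,L_s')$, as follows.

If the points are distinct, use Lemma \ref{nonher} and let $\aK\xi_s$ be a simple
subbimodule over the endomorphism rings of the two lattices.

If $y_1=y_2$, let $L_1=L_2=L$ be crowded. Then $\dim\Ext^1(L,N)\ge2$, where $N$ is an
irreducible lattice or a sum of two nonisomorphic ones. All composition factors of this
$\End N$-$\End L$-bimodule are one-dimensional, so it has subbimodules
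$\aK\xi_1\subsetneq\aK\xi_1+\aK\xi_2$. Multiplying by idempotents of $\End N$, we may take
each $\xi_s$ in $\Ext^1(L,L_s')$ for one of the summands $L_s'$ of $N$.

\emph{Points of finite weight.} Take a torsion free $\kA$-module $\kL$ of rank one,
belonging to the component $Y$, whose lattice in $S_{y_s}$ is $L_s$ for all $s$. Define a
family $\kG\subseteq\bigoplus_j\kL(D_j)\otimes\Ga$ by replacing, for each $s>q$, the stalk
$C_0\otimes\Ga^n$ with $\sum_iC_{i-1}\otimes\Phi_s^i$. A morphism $h:\kG(M)\to\kG(M')$ is a
matrix of rational functions on $Y$. By \eqref{par}, and because endomorphisms of
irreducible lattices are regular, $h$ is a morphism $\kV\otimes M\to\kV\otimes M'$
preserving the flags with $s>q$.

\emph{Points of infinite weight.} For $s\le q$, take a torsion free $\kA$-module $\kL_s$ of
rank one having $L_s'$ as a direct summand of its stalk at $\pi(y_s)$. Put
\[
 \kN_s=\bigoplus_{j=1}^n\kL_s(d_s-j)\otimes\Ga,\qquad 0\ll d_1\ll\dots\ll d_q.
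\]
A morphism $\kN_s(M)\to\kN_s(M')$ is a block upper triangular matrix with constant diagonal
blocks. Choose $g_s\in\GL_n(\Ga)$ carrying each member of $\Phi_s$ to a member of the
standard flag $0\subset\Ga\subset\Ga^2\subset\dots\subset\Ga^n$. By (F2), there is an
extension
\[
 0\to\bigoplus_{s\le q}\kN_s\to\kF\to\kG\to0
\]
whose class at $x$ is the sum of the $\xi_s\otimes g_s$ with $s\le q$ and $\pi(y_s)=x$. It
is a family, because the automorphisms $g_s^{-1}$ of the stalks of the $\kN_s$ turn these
classes into $\xi_s\otimes1$.

By (F1), a morphism $f:\kF(M)\to\kF(M')$ induces a morphism $h:\kG(M)\to\kG(M')$ and
morphisms $u_{ss'}:\kN_{s'}(M)\to\kN_s(M')$, which vanish for $s'>s$. Compatibility with
the local extension classes gives
\[
 u_{ss}(\xi_s\otimes g_s)=(\xi_s\otimes g_s)h
 \quad\text{in }\ \Ext^1(L_s,L_s')\otimes\Hom_\aK(M^n,M'^n).
\]
The only exception is $s=2$ when $y_1=y_2$. There the left side has the additional term
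$u_{21}(\xi_1\otimes g_1)$, which involves only $\xi_1$. In every case, comparing the
coefficients of $\xi_s$ gives
\[
 \bar u_{ss}\,g_s=g_s\,h(y_s),
\]
where $\bar u_{ss}$ is the value of $u_{ss}$ at the point $y'$ with $L_s'\subset S_{y'}$.
Since $\bar u_{ss}$ is triangular, $h(y_s)$ maps $\Phi_s(M)$ into $\Phi_s(M')$. So $h$ is a
morphism $G(M)\to G(M')$.

If $M=M'$ and $h=0$, then all $\bar u_{ss}$ vanish. So do the constant diagonal blocks of
the $u_{ss}$, and $f$ is nilpotent. By (S), the family $\kF$ is strict, and Lemma \ref{tf}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
In each case we exhibit a strict functor $G$ as in Proposition \ref{mark}.

(1) Let $Y$ have positive genus. It contains a point $y_1$ of weight $\ge2$. Lemma
\ref{star} for five flags of length $2$ gives a strict system of inclusions
$\Ga^{n_i}\to\Ga^{n_0}$, $1\le i\le5$. Choose pairwise inequivalent divisors
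$E_0,\dots,E_5$ of degree $0$ avoiding $\tsg\kA$, and put
$\kV=\bigoplus_{i=0}^5\kO_Y(E_i)^{n_i}$. At $y_1$ mark one submodule, the graph of the map
$\bigoplus_{i\ge1}\Ga^{n_i}\to\Ga^{n_0}$. A morphism $G(M)\to G(M')$ is a constant block
diagonal matrix preserving the graph, that is, a morphism of the systems of five subspaces.
So $G$ is strict.

(2) By Theorem \ref{crit}, some $S_y$ contains a crowded lattice; in particular,
$p(y)=\infty$. Lemma \ref{star} gives a strict triple of flags $\Phi_0,\Phi_1,\Phi_2$ of
length $4$. We may suppose that $\Phi_0$ consists of members of the standard flag. Put
$D_j=-jz$, where $z\notin\tsg\kA$ lies on the component of $y$, and mark $\Phi_1$ and
$\Phi_2$ at $y$. A morphism $G(M)\to G(M')$ is triangular, so its value at $y$ preserves
all three flags. An idempotent endomorphism of a bundle on $Y$ which vanishes at one point
is zero. So $G$ is strict by (S).

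(3) By (1), we may suppose that the curve is rational. Then some component $Y$ has either
at least four points of weight $>1$, or three, of which at most one has weight $2$. One of
these points has infinite weight. Hence $\sum_{y\in Y}(1-1/p(y))$ is at least
$1+\frac32$ or $1+\frac12+\frac23$, and so exceeds $2$. Replace the infinite weights by
large integers, and mark the flags of Lemma \ref{star} on $\kV=\kO_Y^n$. Morphisms of
trivial bundles are constant, so $G$ is strict.
\end{proof}

\section{Example}

Let $X=\mP^1$, $\sng\kA=\{x\}$, $O=\aK[[t]]$ and
\[
 \kA_x=\begin{pmatrix}O&t^cO\\O&O\end{pmatrix},\qquad c\ge2.
\]
The irreducible lattices are, up to isomorphism, the columns $L_i=(t^iO,O)^{\top}$ with
$0\le i\le c$, and $L_0,L_c$ are projective. We have $L_1=tL_0+L_c$ and
$tL_0\cap L_c=tL_{c-1}$. This gives $\Ext^1(L_1,L_j)=t^{-1}O/O$ for $0<j<c$. So for
$c\ge3$ the lattice $L_1$ is crowded, and $\vb(\kA)$ is wild.

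For $c=2$ the order is nodal, with $H=\End_OL_1$. The chain $\dE_x$ consists of one special
letter $a$, and all letters $(d,x)$ are free. The possible segments are
\[
 (d,x)-a\qquad\text{and}\qquad(d,x)-a\sim a-(d',x),\quad d<d'.
\]
Hence the indecomposable vector bundles are two of rank one for each $d$, and one of rank
two for each pair $d<d'$.

\begin{thebibliography}{99}

\bibitem{at} M. Atiyah. Vector bundles over an elliptic curve. Proc. London Math. Soc. 7
(1957), 414--452.

\bibitem{bon} V. M. Bondarenko. Representations of bundles of semi-chains and their
applications. St. Petersburg Math. J. 3 (1992), 973--996.

\bibitem{bd} I. Burban and Y. Drozd. Non-commutative nodal curves and derived tame
algebras. arXiv:1805.05174.

\bibitem{cb} W. Crawley-Boevey. Functorial filtrations II: clans and the Gelfand problem.
J. London Math. Soc. 40 (1989), 9--30.

\bibitem{de} B. Deng. On a problem of Nazarova and Roiter. Comment. Math. Helv. 75 (2000),
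368--409.

\bibitem{d1} Y. Drozd. Representations of commutative algebras. Funct. Anal. Appl. 6
(1972), 286--288.

\bibitem{d2} Y. Drozd. Vector bundles and Cohen--Macaulay modules. arXiv:math/0310368.

\bibitem{dg} Y. Drozd and G.-M. Greuel. Tame and wild projective curves and classification
of vector bundles. J. Algebra 246 (2001), 1--54.

\bibitem{dv} Y. Drozd and D. Voloshyn. Vector bundles over noncommutative nodal curves.
Ukrainian Math. J. 64 (2012), 208--224.

\bibitem{ga} P. Gabriel. Unzerlegbare Darstellungen I. Manuscripta Math. 6 (1972), 71--103.

\bibitem{gl} W. Geigle and H. Lenzing. A class of weighted projective curves arising in
representation theory of finite dimensional algebras. Lecture Notes in Math. 1273 (1987),
265--297.

\bibitem{gp} I. M. Gelfand and V. A. Ponomarev. Problems of linear algebra and
classification of quadruples of subspaces in a finite-dimensional vector space. Colloq.
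Math. Soc. J\'anos Bolyai 5 (1972), 163--237.

\bibitem{gr} A. Grothendieck. Sur la classification des fibr\'es holomorphes sur la
sph\`ere de Riemann. Amer. J. Math. 79 (1957), 121--138.

\bibitem{hkk} F. Haiden, L. Katzarkov and M. Kontsevich. Flat surfaces and stability
structures. Publ. Math. IH\'ES 126 (2017), 247--318; arXiv:1409.8611.

\bibitem{mil} J. Milnor. Introduction to Algebraic $K$-theory. Princeton Univ. Press, 1971.

\bibitem{nr} L. A. Nazarova and A. V. Roiter. A problem of I. M. Gelfand. Funct. Anal.
Appl. 7 (1973), 299--311.

\bibitem{re} I. Reiner. Maximal Orders. Academic Press, 1975.

\bibitem{ss} D. Simson and A. Skowro\'nski. Elements of the Representation Theory of
Associative Algebras. Vol.~3. Cambridge Univ. Press, 2007.

\bibitem{vol} D. Voloshyn. Structure of nodal algebras. Ukr. Mat. Zh. 63 (2011), 880--888.

\end{thebibliography}
\end{document}
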